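# Generalized Langevin motion with an arbitrary inverse subordinator: the mean squared displacement at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wang and Deng found that tempered fractional Langevin motion, time-changed by an inverse $\beta$-stable subordinator, has mean squared displacement (MSD) proportional to $t^{2\beta}$ for long times. We determine the MSD of the subordinated generalized Langevin equation for every positive definite memory kernel, every subordinator and every time, up to absolute constants. The main step is a two-sided estimate of the characteristic function of an arbitrary inverse subordinator, expressed through a dispersion relation. The general formula reduces to a closed one under a condition on either the kernel or the clock, and the condition on the clock is sharp. For the tempered equation, one expression describes all three stages of the diffusion, uniformly in the tempering parameter and the clock. We also obtain exact long-time asymptotics which are uniform over all kernels.

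## 1. Introduction

Anomalous diffusion is usually classified by the growth of the MSD, $\langle(\Delta x(t))^2\rangle=\langle[x(t)-\langle x(t)\rangle]^2\rangle$ [1]. One of its main causes is memory in the friction, which is described by the generalized Langevin equation (GLE) [2]. A relation between the memory kernel and the diffusion exponent was proposed in [3], and rigorous asymptotics were obtained in [4, 5] for positive, eventually decreasing kernels. The kernel generated by tempered fractional Brownian motion [6] lies outside this class and produces ballistic diffusion [7]. Other tempered Langevin models are studied in [8].

A second cause is trapping, which is modelled by running the motion on a random clock [9]. Chen, Wang and Deng [10] combined the two mechanisms. They subordinated the tempered fractional Langevin equation (tfLe) by an inverse $\beta$-stable process and found three successive stages of the MSD, with exponents $2\beta$, $(2-2H)\beta$ and $2\beta$. Later work treats subordinated fractional Brownian motion with drift [11] and time-changed reflected diffusions [12]. For general clocks, sharp bounds on uncentred moments are given in [13]. The fluctuations of the clock have been analysed asymptotically under domain-of-attraction or stochastic compactness assumptions [14, 15].

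We recall the notation. Let $D(s)$ be a non-zero, unkilled subordinator, with
$$\mathbb E e^{-uD(s)}=e^{-s\Phi(u)},\qquad \Phi(u)=du+\int_0^\infty(1-e^{-ux})\,\Pi(\mathrm dx).$$
Its inverse, the *clock*, is $S(t)=\inf\{s:D(s)>t\}$. Put $U(t)=\mathbb ES(t)$, with $S(t)=U(t)=0$ for $t<0$. The strong Markov property gives the standard bounds [16, 13]
$$U(x+y)\le U(x)+U(y),\qquad \mathbb ES(t)^n\le n!\,U(t)^n. \tag{1.1}$$
Two quantities appear throughout:
$$z=\Phi(1/t),\qquad \kappa=1-\frac{\Phi'(1/t)}{t\,\Phi(1/t)}\in[0,1]. \tag{1.2}$$
For the $\beta$-stable subordinator, $z=t^{-\beta}$ and $\kappa=1-\beta$. The symbols $\lesssim$ and $\asymp$ mean inequality and two-sided comparison up to **absolute** constants, unless a dependence is stated. We write $\|\cdot\|$ for the $L^2$ norm and $\operatorname{sinc}v=(\sin v)/v$, so that $1-\operatorname{sinc}v\asymp\min(1,v^2)$.

In this paper we remove the assumptions on the kernel, on the clock and on the time range together. Uncentred moments of the clock cannot achieve this, since a general kernel makes the particle oscillate and one has to know how strongly the clock damps each frequency. Theorem 1 determines this damping, and Theorem 2 deduces the MSD. Theorem 3 shows exactly for which clocks the closed formula
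$$\langle(\Delta X(t))^2\rangle\asymp\frac{\hat K(z)+\kappa z}{z\,[z+\hat K(z)]^2} \tag{1.3}$$
holds uniformly over all kernels $K$. It also shows that, for a wide class of kernels including the tempered one, (1.3) holds uniformly over all clocks. Theorem 4 gives exact asymptotics and contains the long-time law of [10]. To our knowledge, Theorems 1–3 and the uniformity in Theorem 4 are new.

Section 2 treats the inverse subordinator in Fourier space. Section 3 applies the result to the GLE, the tfLe and the Langevin equation with a biasing force. Section 4 concludes.

## 2. Inverse subordinator in Fourier space

### 2.1. Dispersion relation

Fix $t>0$ and abbreviate $S=S(t)$, $U=U(t)$. Replacing each jump $x$ of $D$ by $\min(x,2t)$ does not change $S(y)$ for $y\le t$. We make this replacement and denote the new Lévy measure by $\Pi_t$. The quantities $z$ and $\kappa$ still refer to the original $\Phi$. Let
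$$m=d+\int x\,\Pi_t(\mathrm dx),\qquad m_{>a}=\int_{x>a}x\,\Pi_t(\mathrm dx),\qquad Q=\int x^2\,\Pi_t(\mathrm dx).$$
Since $1-e^{-v}\asymp\min(1,v)$ and $1-(1+v)e^{-v}\asymp\min(1,v^2)$, we have
$$z\asymp m/t,\qquad \kappa\asymp Q/(tm). \tag{2.1}$$

Write $\mathbb Ee^{i\xi D(s)}=e^{s[iI(\xi)-R(\xi)]}$, where
$$I(\xi)=d\xi+\int\sin(\xi x)\,\Pi_t(\mathrm dx),\qquad R(\xi)=\int(1-\cos\xi x)\,\Pi_t(\mathrm dx),$$
and put
$$b(\xi)=1-\frac{I(\xi)}{m\xi}=\frac1m\int x\,(1-\operatorname{sinc}\xi x)\,\Pi_t(\mathrm dx)\asymp\frac1m\int x\min(1,\xi^2x^2)\,\Pi_t(\mathrm dx). \tag{2.2}$$
For $\omega>0$, let $\xi=\xi_t(\omega)$ be the smallest positive root of the *dispersion relation* $I(\xi)=\omega$. Every positive root is at least $\omega/m$. Define
$$\Theta_t(\omega)=\min\Big\{1,\ \frac tm R(\xi)+b(\xi)\Big\}. \tag{2.3}$$
If there is no root, set $\Theta_t(\omega)=1$ and $\xi_t(\omega)=0$.

**Theorem 1.** *For every subordinator and all $t,\omega>0$,*
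$$1-\big|\mathbb Ee^{i\omega S(t)}\big|\ \asymp\ \mathbb E\big|e^{i\omega S(t)}-e^{it\xi_t(\omega)}\big|^2\ \asymp\ \Theta_t(\omega). \tag{2.4}$$

Thus a mode of operational frequency $\omega$ is observed at the physical frequency $\xi$. It loses the amplitude $tR(\xi)/m$ through accumulated dephasing and $b(\xi)$ through the trap in progress at time $t$.

As $\omega\to0$ we have $\xi/\omega\to1/m$, and hence
$$\frac{\Theta_t(\omega)}{\omega^2}\to\frac1{m^3}\Big(\frac{tQ}2+\frac16\int x^3\,\Pi_t(\mathrm dx)\Big)\asymp\frac{tQ}{m^3}.$$
So Theorem 1 gives, for every subordinator and every $t$,
$$\operatorname{Var}S(t)\asymp tQ/m^3\asymp\kappa/z^2. \tag{2.5}$$

The first expression in (2.4) is at most half of the second. It therefore suffices to bound the second from above and the first from below.

### 2.2. The crossing jump

For $0\le y\le t$, let $J(y)\ge0$ be the jump of $D$ at time $S(y)$, and let $O(y)=D(S(y))-y\in[0,J(y)]$ be the overshoot. Write $J=J(t)$ and $O=O(t)$. Wald's identity $mU(y)=y+\mathbb EO(y)$ gives
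$$U(y)\ge y/m,\qquad U\le 3t/m. \tag{2.6}$$
In particular $U\asymp1/z$.

A jump at time $S(y)$ almost surely ends strictly above $y$ [16, Proposition III.2]. Hence the compensation formula gives, for bounded $f$,
$$\mathbb E[f(S(y),J(y));J(y)>0]=\int\Pi_t(\mathrm dx)\,\mathbb E\int_{S(y-x)}^{S(y)}f(s,x)\,\mathrm ds. \tag{2.7}$$
In particular, $\mathbb P(J\in\mathrm dx)=V(x)\Pi_t(\mathrm dx)$ for $x>0$, where $V(x)=U(t)-U(t-x)$. Restarting $D$ at time $S(t-x)$ and using (2.6), we obtain
$$V(x)\ge\frac{x-a}m\,\mathbb P(O(t-x)\le a),\qquad 0<a<x\le t. \tag{2.8}$$

**Lemma 1.** *If $m_{>a}\le m/2$, then $U(\min(x,t))\le6x/m$ for $x\ge a$, and $\mathbb P(J(y)>a)\le6m_{>a}/m$ for all $0\le y\le t$.*

*Proof.* For $x\le t$, the second bound in (2.6), applied at level $x$, gives $U(x)\le3x/(m-m_{>2x})\le6x/m$. For $x>t$, use $U\le3t/m$. By (1.1), $U(y)-U(y-x)\le U(\min(x,t))$. The second claim now follows from (2.7). ∎

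The converse bound is more delicate, because it must hold at each fixed level even when the jumps lie on a lattice. It is similar in spirit to the Blackwell–Freedman and Davidson inequalities for $p$-functions [17].

**Lemma 2.** *For every $a>0$, we have $m_{>2a}\le10\,m\,\mathbb P(J>a)$.*

*Proof.* Let $\Sigma$ be the sum of the jumps larger than $2a$ at times $r\le S$, and let $\Sigma'$ be the same sum over $r<S$. Then $\mathbb E\Sigma=Um_{>2a}$ and $\Sigma\le D(S)\le3t$. On $\{J\le a\}$ we have $\Sigma=\Sigma'$ and $O\le a$. Therefore
$$Um_{>2a}\le3t\,\mathbb P(J>a)+\mathbb E[\Sigma';O\le a].$$

We evaluate the last term by the Mecke formula [18, Theorem 4.1], which replaces a sum over jumps by the insertion of one extra jump $x$ at time $r$. The inserted jump strictly precedes the new passage time if and only if $r<S(t-x)$. In that case the new overshoot is $O(t-x)$. Hence
$$\mathbb E[\Sigma';O\le a]=\int_{2a<x\le t}x\,\mathbb E[S(t-x);O(t-x)\le a]\,\Pi_t(\mathrm dx).$$
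Now $S(t-x)\le U+(S-U)_+$, and $\mathbb E(S-U)_+\le\mathbb ES^2/(4U)\le U/2$. Moreover, (2.8) gives $x\,\mathbb P(O(t-x)\le a)\le2mV(x)$ for $2a<x\le t$. It follows that
$$Um_{>2a}\le3t\,\mathbb P(J>a)+2mU\,\mathbb P(J>2a)+\tfrac12Um_{>2a}.$$
Since $t\le mU$, the lemma follows. ∎

### 2.3. Upper bound

Let $\xi$ be any positive root of $I(\xi)=\omega$, and write $R=R(\xi)$, $b=b(\xi)$. Put
$$Y(s)=e^{i[\xi D(s)-\omega s]},\qquad N(s)=Y(s)+R\int_0^sY(r)\,\mathrm dr.$$
Then $N$ is a martingale. Its predictable quadratic variation is $s\int|e^{i\xi x}-1|^2\,\Pi_t(\mathrm dx)=2Rs$. Also,
$$Y(S)=e^{i\xi t}\,e^{i\xi O}\,e^{-i\omega S}. \tag{2.9}$$
Optional stopping gives
$$\|Y(S)-1\|^2=2R\operatorname{Re}\mathbb E\int_0^SY(r)\,\mathrm dr\le2RU\le6tR/m.$$

By (2.2), $m_{>1/\xi}\lesssim mb$. If $b$ is below a suitable absolute constant, Lemma 1 applies with $a=1/\xi$. Using $V\le U$, we get
$$\|e^{i\xi O}-1\|^2\le U\xi^2\int_{x\le1/\xi}x^2\,\Pi_t(\mathrm dx)+4\,\mathbb P(J>1/\xi)\lesssim tR/m+b.$$
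Combining these bounds with (2.9) yields
$$\mathbb E|e^{i\omega S}-e^{i\xi t}|^2\lesssim tR(\xi)/m+b(\xi). \tag{2.10}$$
For larger $b$, (2.10) is trivial because its left side is at most $4$. This proves the upper bound in (2.4), which is also trivial when there is no root.

### 2.4. Lower bound

Let $\varepsilon=1-|\mathbb Ee^{i\omega S}|$, and choose $\theta$ so that $\varepsilon=\mathbb E[1-\cos(\omega S-\theta)]$. Since $\Theta_t\le1$, we may assume that $\varepsilon$ is below a small absolute constant.

*Step 1: the crossing jump smooths the passage time.* The integral of $1-\cos(\omega s-\theta)$ over any interval of length $L$ is at least
$$F(L)=L-\frac2\omega\sin\frac{\min(\omega L,\pi)}2\asymp L\min(1,\omega^2L^2).$$
The function $F$ is convex. So (2.7) and Jensen's inequality give
$$\varepsilon\gtrsim\int V(x)\min\{1,\omega^2V(x)^2\}\,\Pi_t(\mathrm dx). \tag{2.11}$$

*Step 2: the root exists and the overshoot is small.* Put $\xi_0=2\omega/m$, $w(x)=\min(1,\xi_0^2x^2)$ and $B=m^{-1}\int xw(x)\,\Pi_t(\mathrm dx)$. Lemma 2 gives
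$$B=\int_0^\infty\frac{m_{>a}}m\,\mathrm dw(a)\le10\,\mathbb Ew(2J)\le40\,\mathbb Ew(J).$$
Split $\mathbb Ew(J)=\int Vw\,\mathrm d\Pi_t$ into two parts. The set where $V(x)\le x/(80m)$ contributes at most $B/80\le\frac12\mathbb Ew(J)$. On its complement, $w(x)\le160^2\min\{1,\omega^2V(x)^2\}$. By (2.11), therefore,
$$B\lesssim\mathbb Ew(J)\lesssim\varepsilon. \tag{2.12}$$

For small $\varepsilon$, (2.2) now gives $b(\xi_0)\le1/2$, that is, $I(\xi_0)\ge\omega$. Hence the root $\xi=\xi_t(\omega)$ exists and $\xi\le\xi_0$. It follows that
$$b(\xi)\lesssim\varepsilon,\qquad \|e^{i\xi O}-1\|^2\lesssim\varepsilon.$$
With $c=e^{i(\xi t-\theta)}$, equation (2.9) gives $\|Y(S)-c\|^2\lesssim\varepsilon$.

*Step 3: the dephasing is small.* It remains to show that $RU\lesssim\varepsilon$, since $t/m\le U$. For $y>0$, let $\tau=S(t-y)$ and $U_y=U(\min(y,t))$. Then
$$N(S)-N(\tau)=[Y(S)-c]+[c-Y(\tau)]+R\int_\tau^SY(r)\,\mathrm dr.$$
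The left side has squared norm $2RV(y)$. It is orthogonal to the middle term, which is known at time $\tau$. After $\tau$, the remaining distance to the level $t$ is at most $\min(y,t)$, so (1.1) gives $\|S-\tau\|^2\le2U_yV(y)$. Consequently
$$\sqrt{2RV(y)}\le\|Y(S)-c\|+R\sqrt{2U_yV(y)},$$
and so
$$RV(y)\lesssim\varepsilon\qquad\text{whenever }RU_y\le\tfrac14. \tag{2.13}$$
If $RU\le1/4$, we take $y>t$ in (2.13) and are done.

Suppose instead that $RU>1/4$, and put $y=m/(24R)$. By (2.6), $y<t/2$. The Cauchy–Schwarz inequality gives
$$R\le\xi\int x\min(1,\xi x)\,\Pi_t(\mathrm dx)\le\xi m\sqrt B.$$
For small $\varepsilon$, (2.12) thus implies $y/2\ge1/\xi\ge1/\xi_0$, and then $m_{>y/2}\le mB\le m/12$. Lemma 1 with $a=y/2$ yields
$$RU_y\le\tfrac14,\qquad \mathbb P(O(t-y)\le y/2)\ge\tfrac12.$$
By (2.8), $RV(y)\ge Ry/(4m)=1/96$. This contradicts (2.13) for small $\varepsilon$, and Theorem 1 is proved. ∎

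## 3. Subordinated Langevin dynamics

### 3.1. Subordinated generalized Langevin equation

In units where the mass and $k_BT$ equal $1$, consider
$$\dot x(s)=v(s),\qquad \dot v(s)=-\int_0^sK(s-r)v(r)\,\mathrm dr+\gamma(s),\qquad X(t)=x(S(t)). \tag{3.1}$$
As in [10], we take $x(0)=0$ and the thermal initial velocity $v(0)=1$. The noise $\gamma$ is centred, Gaussian and independent of $D$, with covariance
$$K(s)=\int_{\mathbb R}\cos(\omega s)\,\mu(\mathrm d\omega),\qquad \hat K(p)=\int\frac{p\,\mu(\mathrm d\omega)}{p^2+\omega^2}.$$
Here $\mu$ is *any* symmetric measure with $\int(1+\omega^2)^{-1}\mu(\mathrm d\omega)<\infty$. This includes white and fractional noises, for which (3.1) is read in Laplace space as $\hat v=(1+\hat\gamma)/(p+\hat K)$.

We recall the second-order structure of the solution [2]. The function $\hat C(p)=1/(p+\hat K(p))$ has positive real part for $\operatorname{Re}p>0$, and $p\hat C(p)\to1$ as $p\to+\infty$. By the Herglotz representation, it is the Laplace transform of $C(s)=\int e^{i\omega s}\nu(\mathrm d\omega)$ for a symmetric probability measure $\nu$. The identity
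$$\langle\hat\gamma(p)\hat\gamma(q)\rangle=\frac{\hat K(p)+\hat K(q)}{p+q}$$
implies the same identity with $v$ and $C$ in place of $\gamma$ and $K$. Hence $\langle v(s)\rangle=C(s)$ and $\langle v(s)v(r)\rangle=C(s-r)$.

Let $\Omega$ have law $\nu$ and be independent of $S$. Put $e_s(\omega)=\int_0^se^{i\omega r}\mathrm dr$. Integrating the velocity gives
$$\langle X(t)\rangle=\mathbb Ee_S(\Omega),\qquad\langle X^2(t)\rangle=\mathbb E|e_S(\Omega)|^2,\qquad\langle(\Delta X(t))^2\rangle=\operatorname{Var}e_S(\Omega), \tag{3.2}$$
where $\operatorname{Var}Z=\mathbb E|Z-\mathbb EZ|^2$.

Extend $\Theta_t$ evenly and $\xi_t$ oddly to $\omega<0$, and define
$$W(t)=\int\frac{\Theta_t(\omega)}{\omega^2}\,\nu(\mathrm d\omega),\qquad G_t(\omega)=\frac{e^{it\xi_t(\omega)}-1}{i\omega}.$$
Values at $\omega=0$ are taken by continuity.

**Theorem 2.** *For every kernel, every subordinator and every $t>0$,*
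$$\langle(\Delta X(t))^2\rangle\asymp W(t)+\operatorname{Var}G_t(\Omega),\qquad\langle X^2(t)\rangle\asymp W(t)+\mathbb E|G_t(\Omega)|^2. \tag{3.3}$$

*Proof.* Divide (2.4) by $\omega^2$ and integrate against $\nu$. This gives
$$\mathbb E\operatorname{Var}(e_S(\Omega)\mid\Omega)\asymp W,\qquad\|e_S(\Omega)-G_t(\Omega)\|^2\asymp W.$$
By the first relation, both moments in (3.3) are $\gtrsim W$. By the second, the standard deviations of $e_S(\Omega)$ and $G_t(\Omega)$ differ by $O(\sqrt W)$, and so do their $L^2$ norms. ∎

The second formula does not use the finiteness of $\nu$. It therefore holds for every process with stationary increments and $\langle x^2(s)\rangle=\int|e_s|^2\mathrm d\nu$, such as tempered fractional Brownian motion.

The oscillating terms in (2.3) are necessary. Let $D$ have drift $1$ and jumps of size $1$ at a small rate $r$. Let $K\equiv\omega_0^2$, so that $\Omega=\pm\omega_0$.

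- For $\omega_0=2\pi$ we get $\xi=2\pi$, $R=0$ and $b=r/(1+r)$. The MSD is of order $r$ at all positive integer times.
- For $\omega_0=\pi$ we get $\xi=\pi$ and $R=2r$. The MSD is of order $1$ for $t\ge1/r$.

Doubling the frequency can thus change the MSD by an arbitrarily large factor.

### 3.2. Closed formula for the MSD

Put
$$g(p)=\frac p{p+\hat K(p)}=\int\frac{p^2}{p^2+\omega^2}\,\nu(\mathrm d\omega).$$
Both $g(p)$ and $1-g(p)$ change by at most a factor $r^2$ when $p$ is multiplied or divided by $r\ge1$. With $g=g(z)$, the right side of (1.3) is
$$\mathcal M(t)=z^{-2}g\,(1-g+\kappa g).$$

**Theorem 3.**

*(a) For every kernel, every subordinator and every $t>0$,*
$$\kappa\,\mathcal M(t)\le\kappa g/z^2\lesssim\langle(\Delta X(t))^2\rangle\lesssim\mathcal M(t).$$

*(b) The factor $\kappa$ is optimal: if $\kappa>0$, then $\inf_K\langle(\Delta X(t))^2\rangle/\mathcal M(t)\asymp\kappa$. Hence (1.3) holds uniformly over all kernels on a set of times if and only if $\kappa$ is bounded away from zero on that set.*

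*(c) Suppose that for some $c_0\ge1$ and $\delta>0$,*
$$g(rp)\le c_0r^{2-\delta}g(p)\qquad(r\ge1,\ p>0). \tag{3.4}$$
*Then (1.3) holds for every subordinator and every $t>0$, with constants depending only on $c_0$ and $\delta$.*

Condition (3.4) always holds with $\delta=0$. Requiring $\delta>0$ excludes kernels which confine the particle, or nearly do so, on some range of scales.

*Proof.* (a) For $0<x\le2t$ and $\xi>0$,
$$t(1-\cos\xi x)+x(1-\operatorname{sinc}\xi x)\gtrsim\frac{x^2}t\min(1,\xi^2t^2).$$
Indeed, the first term suffices if $\xi x\le1$, and the second suffices otherwise. Integrate against $\Pi_t/m$, and use (2.1) and $\xi\ge\omega/m$. This gives $\Theta_t(\omega)\gtrsim\kappa\min(1,\omega^2/z^2)$. Hence $W\gtrsim\kappa g/z^2$, which is the lower bound.

For the upper bound, note that
$$|e_s(\omega)|\le\min(s,2/|\omega|),\qquad|e_s(\omega)-s|\le s\min(2,|\omega|s).$$
Together with (1.1) and (2.5), these inequalities give
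$$\langle X^2(t)\rangle\lesssim g/z^2,\qquad\langle(\Delta X(t))^2\rangle\le2\operatorname{Var}S+2\|e_S(\Omega)-S\|^2\lesssim(\kappa+1-g)/z^2.$$
Use the first estimate if $g\le1/2$ and the second if $g>1/2$.

(b) By (a), we only need an example when $\kappa$ is small. For $\xi=2\pi/t$ we have $tR(\xi)/m+b(\xi)\lesssim Q/(tm)\asymp\kappa$. Therefore $\omega_0:=I(\xi)\asymp z$. For the kernel $K\equiv\omega_0^2$ we have $\mathcal M(t)\asymp z^{-2}$, whereas (2.10) gives
$$\langle X^2(t)\rangle=\omega_0^{-2}\,\mathbb E|e^{i\omega_0S}-1|^2\lesssim\kappa/z^2.$$

(c) In this part the constants may depend on $c_0$ and $\delta$. For $r\ge1$,
$$c_0^{-1}r^{\delta-2}g(p)\le g(p/r)\le\nu(|\omega|\le p)+2r^{-2}g(p).$$
Choosing $r^\delta=4c_0$ shows that $\nu(|\omega|\le p)\gtrsim g(p)$.

Fix $s>0$. Since $\operatorname{Im}e_s(\omega)=(1-\cos\omega s)/\omega$ is odd,
$$\operatorname{Var}e_s(\Omega)\gtrsim s^2\int_{|\omega|\le1/s}\omega^2s^2\,\nu(\mathrm d\omega).$$
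Next, $|e_s(\omega)|\ge s\operatorname{sinc}\frac14$ for $|\omega|\le1/(2s)$, while $|e_s(\omega)|\le s\operatorname{sinc}\frac12$ for $|\omega|>1/s$. Comparing two independent copies of $\Omega$ gives
$$\operatorname{Var}e_s(\Omega)\gtrsim s^2\,\nu\big(|\omega|\le1/(2s)\big)\,\nu\big(|\omega|>1/s\big).$$
Adding the two bounds, we find $\operatorname{Var}e_s(\Omega)\gtrsim s^2g(1/s)[1-g(1/s)]$.

By (1.1) and the Paley–Zygmund and Markov inequalities, $\mathbb P(U/2\le S\le16U)\ge1/16$. Conditioning on $S$ therefore yields $\langle(\Delta X(t))^2\rangle\gtrsim g(1-g)/z^2$. Adding the lower bound $\kappa g/z^2$ from (a) completes the proof. ∎

### 3.3. Exact long-time behaviour

The weight of the ballistic mode is
$$A=\nu(\{0\})=g(0+)=\Big(1+\int\omega^{-2}\mu(\mathrm d\omega)\Big)^{-1}.$$
Its role in the unsubordinated GLE is known [19, 7]. Let $E_\beta$ be the Mittag-Leffler function, with $E_0(y)=1/(1-y)$.

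**Theorem 4.**

*(a) For every kernel and every subordinator, as $t\to\infty$,*
$$\langle(\Delta X(t))^2\rangle=A(1-A)\,U(t)^2+A\operatorname{Var}S(t)+o(U(t)^2). \tag{3.5}$$

*(b) Let $\Phi$ be regularly varying at $0$ with index $\beta\in[0,1)$. Then, as $t\to\infty$, **uniformly over all kernels**,*
$$\langle(\Delta X(t))^2\rangle=(1+o(1))\left\{2\int\frac{1-\operatorname{Re}E_\beta(i\omega/z)}{\omega^2}\,\nu(\mathrm d\omega)-\Big[\int\frac{\operatorname{Im}E_\beta(i\omega/z)}\omega\,\nu(\mathrm d\omega)\Big]^2\right\}. \tag{3.6}$$

*Proof.* (a) As $s\to\infty$, $e_s(\omega)/s$ converges boundedly to $\mathbf 1_{\{\omega=0\}}$. Also $S(t)\to\infty$ almost surely, and $\mathbb ES^4\le24U^4$. Hence $\|e_S(\Omega)-S\mathbf 1_{\{\Omega=0\}}\|=o(U)$, and (3.5) follows from (3.2).

(b) We use two classical limit theorems. First, $zS(t)$ converges in law to the Mittag-Leffler distribution, which has a density and characteristic function $E_\beta(iy)$ [20]. Second, $D(S(t)-)/t$ converges in law to the $\mathrm{Beta}(\beta,1-\beta)$ distribution, or to $0$ if $\beta=0$ [16, Theorem III.6].

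Put $\varphi_t(y)=\mathbb Ee^{iyzS(t)}$. We claim that
$$\eta_t:=\sup_{y>0}\left\{\frac{|\operatorname{Re}[\varphi_t(y)-E_\beta(iy)]|}{\min(1,y^2)}+\frac{|\operatorname{Im}[\varphi_t(y)-E_\beta(iy)]|}{\min(1,y)}\right\}\to0.$$
For $y$ in a bounded set, the functions $s\mapsto(1-\cos ys)/y^2$ and $s\mapsto(\sin ys)/y$ are locally equicontinuous and bounded by $s^2$ and $s$, respectively. Uniform convergence on that set follows from weak convergence and (1.1).

For large $y$, take $0<\rho<1$. Concavity of $\Phi$ gives $\Pi((\rho t,\infty))\le2\Phi(1/(\rho t))\le2z/\rho$. Applying (2.7) to the jumps larger than $\rho t$, we get
$$|\varphi_t(y)|\le\mathbb P(J\le\rho t)+\frac4{\rho y}.$$
Since $J\ge t-D(S-)$, the upper limit of the first term as $t\to\infty$ tends to $0$ with $\rho$. Since also $E_\beta(iy)\to0$ as $y\to\infty$, the claim follows.

Replacing $\varphi_t(y)$ by $E_\beta(iy)$ in (3.2) changes the second moment by $O(\eta_tg/z^2)$. It changes the first moment, which is $O(\sqrt g/z)$, by $O(\eta_t\sqrt g/z)$. Finally, $\kappa\to1-\beta>0$ by the monotone density theorem. Theorem 3(a) then shows that the relative error is $O(\eta_t/(1-\beta))$ for every kernel. ∎

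### 3.4. Subordinated tempered fractional Langevin equation

The kernel of [7, 10] is the second difference, with step $h$ and divided by $h^2$, of the variance of tempered fractional Brownian motion. The spectral representation of that process [6] gives
$$\mu(\mathrm d\omega)=\frac{\Gamma(H+\frac12)^2}\pi\,\frac{\omega^2\operatorname{sinc}^2(\omega h/2)}{(\lambda^2+\omega^2)^{H+1/2}}\,\mathrm d\omega,\qquad0<H<1. \tag{3.7}$$
We allow $\lambda\ge0$ and $0\le h\le1$. In this subsection the constants depend only on $H$.

Put $\rho=\lambda+p$. In $\hat K(p)/p=\int(p^2+\omega^2)^{-1}\mu(\mathrm d\omega)$, the region $|\omega|>\rho$ contributes $O(\rho^{-2H})$. So does the region $|\omega|\le\rho$: there the integrand is $O(\lambda^{-2H-1})$ if $\lambda\ge p$, and $O(|\omega|^{1-2H}/p^2)$ if $\lambda<p$. When $h\rho\le1$, the region $\rho/2\le|\omega|\le\rho$ gives a matching lower bound. When $h\rho>1$, we have $\rho^{-2H}<1$. Hence
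$$\hat K(p)/p\asymp\rho^{-2H}\quad\text{if }h\rho\le1,\qquad g(p)\asymp\frac1{1+\rho^{-2H}}\quad\text{for all }p>0.$$
So (3.4) holds with $\delta=2-2H$, and Theorem 3(c) gives the following.

**Corollary.** *For every subordinator, every $\lambda\ge0$ and every $t$ with $h(\lambda+z)\le1$ (all $t$ if $h=0$),*
$$\langle(\Delta X(t))^2\rangle\asymp\frac{\kappa+(\lambda+z)^{-2H}}{z^2\,[1+(\lambda+z)^{-2H}]^2}. \tag{3.8}$$

For $\lambda<1$, formula (3.8) contains three stages:

| Range | Any clock | $\beta$-stable clock |
|---|---|---|
| $z\ge1$ | $\kappa z^{-2}+z^{-2-2H}$ | $(1-\beta)t^{2\beta}+t^{(2+2H)\beta}$ |
| $\lambda\le z\le1$ | $z^{2H-2}$ | $t^{(2-2H)\beta}$ |
| $z\le\lambda$ | $\lambda^{2H}z^{-2}$ | $\lambda^{2H}t^{2\beta}$ |

The last column reproduces the exponents of [10] and places the crossovers at $t\asymp1$ and $t^\beta\asymp1/\lambda$. Its constants do not depend on $\beta$. It therefore also describes how the initial $t^{2\beta}$ law turns into the $t^{2+2H}$ law of [7] as $\beta\to1$.

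For $\lambda>0$ and $h=0$, (3.7) gives $A=[1+2\Gamma(2H)(2\lambda)^{-2H}]^{-1}$. For the stable clock, (3.5) then becomes
$$\langle(\Delta X(t))^2\rangle\sim\Big[\frac{2A}{\Gamma(1+2\beta)}-\frac{A^2}{\Gamma(1+\beta)^2}\Big]t^{2\beta},$$
which is the long-time law of [10] with its constant. More generally, (3.5) shows that a non-zero kernel produces an MSD of order $U(t)^2$ for long times if and only if $\int\omega^{-2}\mu(\mathrm d\omega)<\infty$, whatever the clock.

### 3.5. Subordinated Langevin equation with a biasing force

In [10] the tfLe is compared with the biased motion $\dot x(s)=f+\sigma\gamma(s)$, where $f$ is constant and $\gamma$ is standard white noise. Conditioning on the clock and using (2.5), we obtain for every subordinator and every $t>0$
$$\langle(\Delta X(t))^2\rangle=f^2\operatorname{Var}S(t)+\sigma^2U(t)\asymp f^2\kappa/z^2+\sigma^2/z. \tag{3.9}$$
This contains the $t^{2\beta}$ law for stable clocks [10]. It also contains the $t^{3-\alpha}$ law of renewal theory for tails of index $1<\alpha<2$ [21].

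Comparing (3.9) with (3.8) separates the two models. For $f\ne0$, the biased particle spreads like $U(t)^2$ for long times only if $\kappa$ stays bounded away from zero. The tempered particle does so for every clock.

## 4. Conclusion

We have determined the MSD of the subordinated GLE up to absolute constants, for all positive definite kernels, all subordinators and all times. The clock enters through the dispersion relation $I(\xi)=\omega$ and the damping factor $\Theta_t$. If $\kappa$ is bounded below, or the kernel satisfies (3.4), the answer is the closed formula (1.3). In general, resonances between the kernel and the trapping times make the full formula (3.3) necessary. For the tfLe, the three stages found in [10] are parts of the single estimate (3.8). The numerical constants have not been optimized, and two-time correlations are not treated here.
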